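\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title[Beyond the $3n-4$ range]{Beyond the $3n-4$ range: \\
  unbalanced sumsets in groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
Let $A$ and $B$ be subsets of a group of prime order $p$, with $|A|\ge2$ and
$1\le|B|\le p/2$, and suppose that the shortest arithmetic progression
containing $A$ has $\delta p$ terms. We show that the size of $B+A$ or of
$B-A$ exceeds $|B|$ by at least
$c\,\delta|B|\sqrt{\log(2/\delta)/\log(2+|B|/|A|)}$. For dense $B$ this is
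best possible up to the absolute constant $c$, and it gives the order of the
rectification threshold. We also prove a series of inverse theorems for $A+B$
alone, one for each Brunn--Minkowski threshold, with polynomial dependence on
the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ell(A)$ for the smallest number of terms of an arithmetic progression
containing the set $A$. In its version for distinct summands, Freiman's
$(3n-4)$-theorem concerns finite sets of integers with $|A|\le|B|$ and
$|A+B|=|B|+r$. It states that $\ell(A)\le r+1$ whenever $r\le2|A|-4$. Thus
the length of the smaller summand is bounded by the size $r$ of the boundary
that it creates around the larger one.

Let $p$ be an odd prime and $\C_p$ the group of order $p$. The conjectured
analogue of this theorem in $\C_p$ is stated in
\cite[Conjecture~19.2]{b:G13}. The case $A=B$ was studied by Freiman
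\cite{b:Fr61}, by Bilu, Lev, and Ruzsa \cite{b:BLR98}, by Green and Ruzsa
\cite{b:GR06}, by Serra and Z\'emor \cite{b:SZ09}, by Candela, Serra, and
Spiegel \cite{b:CSS20}, and by Lev and Shkredov \cite{b:LSh20}. Lev and Serra
\cite{b:LSe23}, whose paper is our starting point, reached the doubling
coefficient $2.7652$ at densities below $1.25\cdot10^{-6}$. For distinct
summands, see Hamidoune, Serra, and Z\'emor \cite{b:HSZ06} and Grynkiewicz
\cite{b:G24}.

These results are designed for $r$ of the same order as $|A|$. When $B$ is
much larger than $A$, however, the sumset can be very close to $B$ while $r$
is far greater than $|A|$. On the real line, Ruzsa \cite{b:R91a} showed that
the linear bound for the length persists until $r$ is about $2\sqrt{|A||B|}$,
where two-dimensional examples appear. In $\C_p$, the general rectification
theorem of Green and Ruzsa applies to this situation only if $|B|/|A|$ is
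less than about $\sqrt{\log p}$.

We ask how $r$ controls $\ell(A)$ in $\C_p$ when no relation between $r$ and
$|A|$ is imposed. Our main result is the following. All logarithms are to
base $2$.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ with the following property. Let
$A,B\seq\C_p$ satisfy $|A|\ge2$ and $1\le|B|\le p/2$, and write
$\delta:=\ell(A)/p$ and $L:=2+|B|/|A|$. Then
\begin{equation}\label{e:two}
  \max\{|B+A|,|B-A|\}-|B|
     \ge c\,\delta\,\sqrt{\frac{\log(2/\delta)}{\log L}}\;|B|
\end{equation}
and
\begin{equation}\label{e:one}
  |B+A|-|B|\ge c\,\frac{\delta^2}{\log L}\,|B|.
\end{equation}
\end{theorem}

The two sumsets in \eqref{e:two} have the same size if either $A$ or $B$ is
symmetric. In particular, \eqref{e:two} is a vertex-isoperimetric inequality
for every circulant graph of prime order.

Suppose that the density of $B$ is bounded away from zero and that
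$|B\pm A|\le|B|+r$. Then \eqref{e:two} gives
$\ell(A)=O\big(r\sqrt{\log(2p/|A|)}\big)$ with no restriction on $r$. It also
gives $\ell(A)=O_\gamma(r)$ as long as $r/p\le(|A|/p)^\gamma$, for any fixed
$\gamma>0$.

A set is \emph{rectifiable} if it is Freiman-isomorphic to a set of integers.
Every set with $\ell(A)\le p/2$ is rectifiable, so we obtain a rectification
principle with no assumption on the doubling of $A$.

\begin{corollary}\label{c:rect}
There is an absolute constant $c>0$ such that, with $A$, $B$, and $L$ as in
Theorem~\ref{t:main}, the set $A$ is rectifiable if either
 $$ \max\{|B+A|,|B-A|\}\le\Big(1+\frac{c}{\sqrt{\log L}}\Big)|B|
    \quad\text{or}\quad |B+A|\le\Big(1+\frac c{\log L}\Big)|B|. $$
\end{corollary}

For dense $B$, inequality \eqref{e:two} and the first condition of the
corollary have the right order of magnitude.

\begin{theorem}\label{t:sharp}
Let $q\ge2$ and $d\ge1$ be integers with $4q^d<p$. There are sets
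$A,B\seq\C_p$ with $A=-A$,
 $$ \frac p{q^d}<|A|<\frac{2p}{q^d}+2d,\qquad
    \frac p{4q}<\ell(A)\le\frac{3p}q,\qquad \frac p{128}\le|B|\le\frac p2, $$
and $|B+A|\le|B|+256\,p/(q\sqrt d)$. If $q=2$, then $A$ is not rectifiable.
\end{theorem}

Here $\delta$ is of order $1/q$ and $\log L\le2d\log q$, so the two sides of
\eqref{e:two} agree up to a constant factor. Thus, on dense sets, the least
expansion that a non-rectifiable symmetric set $A$ can have is that of a
discrete cube of dimension about $\log(p/|A|)$, as given by Harper's theorem
\cite{b:H66}.

Our last result needs only one sumset, and becomes stronger as $B$ becomes
sparser.

\begin{theorem}\label{t:dim}
Let $d\ge1$ be an integer, and let $A,B\seq\C_p$ satisfy
$2\le|A|\le|B|\le p/2$. If $|B+A|\le|B|+r$ with
 $$ 0<r\le10^{-9}d^{-5/2}\,|A|^{\frac1{d+1}}|B|^{\frac d{d+1}}, $$
then
 $$ \ell(A)\le10^8d^{3/2}\,(p/|B|)^{1-1/d}\,r. $$
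If also $|B-A|\le|B|+r$, then $d^{-5/2}$ and $d^{3/2}$ can be replaced by
$d^{-3/2}$ and $d^{1/2}$, respectively.
\end{theorem}

The case $d=1$ is the linear bound in Ruzsa's range, up to constants. For
each fixed $d$, both the threshold and the conclusion have the right order;
see the end of Section~\ref{s:sharp}. The closest earlier results are the
structure theorems for iterated sumsets of Szemer\'edi and Vu \cite{b:SV06}
and of Tao and Vu \cite{b:TV08}, which suggest a statement of this form with
constants depending on $d$. The point of Theorem~\ref{t:dim} is that the
dependence is polynomial.

The limits of these results should be stated. They do not improve the known
cases of the $(3n-4)$-conjecture itself. We have not been able to prove
\eqref{e:two} with $|B+A|$ alone on the left. For sparse $B$ and unbounded
$d$, we do not determine the optimal powers of $d$.

The proofs rest on Proposition~\ref{p:key}. A small boundary produces many
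characters that are close to $1$, in mean square, at each individual element
of $A$. We need a character that is close to $1$ at all elements of $A$
simultaneously, and a union bound would cost a factor depending on $|A|$.
Instead, we show that if most of these characters were large somewhere on
$A$, then random sums of them could be decoded, and they would give more
large Fourier coefficients of $A$ than Parseval's identity allows.

This argument is related to Chang's bound \cite{b:C02} for the dimension of
the large spectrum, and it borrows successive decoding and the counting
behind Fano's inequality from information theory. The choice of a scale of
slow growth in the proof of Theorem~\ref{t:dim} is a standard device (compare
\cite{b:SV06,b:TV08}). The set $B$ in Theorem~\ref{t:sharp} is a niveau set
in the sense of Ruzsa \cite{b:R91b}.

Section~\ref{s:prep} contains the tools. Theorems~\ref{t:main}
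and~\ref{t:dim} are proved in Section~\ref{s:proofs}, and
Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\section{Preparations}\label{s:prep}

We regard $\C_p$ as the field $\Z/p\Z$. The $h$-fold sumset of a set $E$ is
denoted by $hE$, with $0E=\{0\}$. For $x\in\C_p$, let $\langle x\rangle$ be
the real number in $(-1/2,1/2)$ congruent to $x/p$ modulo $1$, and let
$\|x\|:=|\langle x\rangle|$. Then $\langle-x\rangle=-\langle x\rangle$, and
for any integers $t_i$,
\begin{equation}\label{e:lift}
  \Big\|\sum t_ix_i\Big\|\le\Big|\sum t_i\langle x_i\rangle\Big|.
\end{equation}

Throughout this section, $A\seq\C_p$ is a set with $0\in A$ and $|A|\ge2$. We
put
 $$ \|\xi\|_A:=\max_{a\in A}\|\xi a\|,\qquad
    \Gamma(\theta):=\{\xi\in\C_p\colon\|\xi\|_A\le\theta\}. $$
If $\xi\ne0$, then $p\|\xi\|_A\ge1$, and dilating $A$ by $\xi$ shows that
\begin{equation}\label{e:length}
  \ell(A)\le2p\|\xi\|_A+1\le3p\|\xi\|_A.
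\end{equation}

For a function $u$ on $\C_p$, write
$\widehat u(\xi):=\sum_xu(x)e^{2\pi i\xi x/p}$ and
$\|u\|_2^2:=\sum_x|u(x)|^2$. By Parseval's identity, the set
 $$ \Lambda:=\{\xi\in\C_p\colon|\widehat{1_A}(\xi)|\ge|A|/2\} $$
satisfies
\begin{equation}\label{e:parseval}
  |\Lambda|\le4p/|A|.
\end{equation}
Since $\cos(\pi/3)=1/2$, we have $\Gamma(1/6)\seq\Lambda$. Since
$\cos2\pi t\ge1-20t^2$, the set $\Lambda$ also contains every $\xi$ with
$|A|^{-1}\sum_{a\in A}\|\xi a\|^2\le1/40$.

Besides the Cauchy--Davenport theorem, the only sumset result we use is the
Pl\"unnecke--Ruzsa inequality in the following form.

\begin{theorem}[see Petridis \cite{b:P12}]\label{t:PR}
If $B$ and $E$ are finite, nonempty subsets of an abelian group with
$|B+E|\le K|B|$, then there is a nonempty set $X\seq B$ such that
$|X+hE|\le K^h|X|$ for all $h\ge0$. Moreover, $|hE-hE|\le K^{2h}|B|$ for all
$h\ge0$.
\end{theorem}

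It lets us replace a set with small boundary by an almost invariant function.

\begin{lemma}\label{l:tent}
Let $E,Y\seq\C_p$ satisfy $0\in E=-E$, $Y\ne\varnothing$, and
$|Y+E|\le(1+\eta)|Y|$, where $0<\eta\le1/2$. Then there is a nonzero real
function $u$, supported on at most $1.7|Y|$ points, such that
$\|u(\cdot+a)-u\|_2\le6\eta\|u\|_2$ for all $a\in E$.
\end{lemma}

\begin{proof}
Let $h:=\lfloor1/(2\eta)\rfloor\ge1/(4\eta)$. Theorem~\ref{t:PR} gives a
nonempty set $X\seq Y$ with $|X+hE|\le e^{1/2}|X|<1.7|X|$. Put
$u:=\sum_{j=0}^{h-1}1_{X+jE}$. Then $u=h$ on $X$, so $\|u\|_2^2\ge h^2|X|$.

Let $a\in E$. The sets $X+jE$ increase with $j$, and $x\in X+jE$ implies
$x\pm a\in X+(j+1)E$. Hence $|u(x+a)-u(x)|\le1$ for all $x$, and this
difference vanishes outside $X+hE$. Therefore
 $$ \|u(\cdot+a)-u\|_2^2\le1.7|X|\le1.7h^{-2}\|u\|_2^2
                                          \le36\eta^2\|u\|_2^2. \qedhere $$
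\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{p:key}
Let $\kappa>0$, and let $u$ be a nonzero real function on $\C_p$, supported
on at most $N$ points, such that $\|u(\cdot+a)-u\|_2\le\kappa\|u\|_2$ for all
$a\in A$. If $40\kappa\le\theta\le1/4$ and
\begin{equation}\label{e:keyhyp}
  \theta^2\log(1/\theta)>24000\,\kappa^2\log(8N/|A|),
\end{equation}
then $|\Gamma(\theta)|\ge0.9\,p/N$.
\end{proposition}

\begin{proof}
Define a probability measure on $\C_p$ by
$\nu(\xi):=|\widehat u(\xi)|^2/(p\|u\|_2^2)$. It is symmetric because $u$ is
real. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:flat}
  \nu(\xi)\le N/p\qquad(\xi\in\C_p),
\end{equation}
and Parseval's identity gives
\begin{equation}\label{e:ms}
  \sum_\xi\nu(\xi)\|\xi a\|^2
     \le\sum_\xi\nu(\xi)|e^{2\pi i\xi a/p}-1|^2\le\kappa^2\qquad(a\in A).
\end{equation}
In view of \eqref{e:flat}, it suffices to show that
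$\nu(\Gamma(\theta))\ge0.9$. Suppose that this fails.

\medskip\noindent
\emph{Choice of scales.} One of the two symmetric sets
 $$ \{\xi\colon\theta<\|\xi\|_A\le\sqrt\theta\}\quad\text{and}\quad
    \{\xi\colon\|\xi\|_A>\sqrt\theta\} $$
has measure greater than $1/20$; call it $\Omega$. In the first case put
$\sigma:=\theta$ and $J:=\lfloor\frac12\log(1/\theta)\rfloor$, so that
$2^{J-1}\|\xi\|_A\le1/2$ on $\Omega$. In the second case put
$\sigma:=\sqrt\theta$ and $J:=1$. In both cases
\begin{equation}\label{e:scales}
  J\ge1,\qquad \sigma\ge40\kappa,\qquad 2^{J-1}\sigma\le\tfrac12,\qquad
  4J\sigma^2\ge\theta^2\log(1/\theta).
\end{equation}
For each $\xi\in\Omega$, fix $a(\xi)\in A$ with $\|\xi a(\xi)\|=\|\xi\|_A$.
In both cases
\begin{equation}\label{e:signal}
  \|2^j\xi\,a(\xi)\|>2^j\sigma\qquad(\xi\in\Omega,\ 0\le j<J).
\end{equation}
Let $M:=\lfloor\sigma^2/(1500\kappa^2)\rfloor$. Then $M\ge1$, and hence
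$M\ge\sigma^2/(3000\kappa^2)$.

\medskip\noindent
\emph{Random sums.} Choose the following objects independently: an element
$\zeta$ with law $\nu$ and, for $1\le i\le M$ and $0\le j<J$, an element
$\xi_{ij}$ with law $\nu$ conditioned on $\Omega$ and a uniform bit
$b_{ij}\in\{0,1\}$. Put
 $$ \psi_j:=\zeta+\sum_{k=0}^j\sum_{i=1}^M2^kb_{ik}\xi_{ik}
    \quad(0\le j<J),\qquad \psi:=\psi_{J-1}. $$
Fix $a\in A$. The real random variables $\langle\zeta a\rangle$ and
$2^kb_{ik}\langle\xi_{ik}a\rangle$ are independent, and by symmetry they have
mean zero. By \eqref{e:ms}, their variances are at most $\kappa^2$ and
$10\cdot4^k\kappa^2$, respectively. Using \eqref{e:lift}, we get
\begin{equation}\label{e:noise}
  \E\|\psi_ja\|^2\le\kappa^2+10M\kappa^2\sum_{k=0}^j4^k
      \le15\cdot4^jM\kappa^2\le\frac{4^j\sigma^2}{100}.
\end{equation}
The same estimate holds if any one term is omitted from $\psi_j$.

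By \eqref{e:noise} and \eqref{e:scales}, the expectation of
$|A|^{-1}\sum_{a\in A}\|\psi a\|^2$ is at most $1/400$. Markov's inequality
shows that $\psi\in\Lambda$ with probability at least $9/10$.

\medskip\noindent
\emph{Decoding.} We try to read the bit $b_{ij}$ from $\psi_j$. Put
$b'_{ij}:=1$ if $\|\psi_j\,a(\xi_{ij})\|>2^{j-1}\sigma$, and $b'_{ij}:=0$
otherwise. Let $F:=\{(i,j)\colon b'_{ij}\ne b_{ij}\}$. If $(i,j)\in F$, then
by \eqref{e:signal},
 $$ \|(\psi_j-2^jb_{ij}\xi_{ij})\,a(\xi_{ij})\|>2^{j-1}\sigma. $$
The element $\psi_j-2^jb_{ij}\xi_{ij}$ is independent of $\xi_{ij}$. We may
therefore condition on $\xi_{ij}$ and apply \eqref{e:noise}, with this term
omitted and with $a=a(\xi_{ij})$. It follows that $(i,j)\in F$ with
probability at most $1/25$. Consequently, $|F|\le JM/10$ with probability at
least $3/5$.

Thus the event
\begin{equation}\label{e:good}
  \psi\in\Lambda\quad\text{and}\quad|F|\le JM/10
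\end{equation}
has probability at least $1/2$. Fix values of all the $\xi_{ij}$ for which
its conditional probability is at least $1/2$.

\medskip\noindent
\emph{Counting.} An outcome now consists of $\zeta$ and the $JM$ bits, and by
\eqref{e:flat} each outcome has probability at most $2^{-JM}N/p$.

The pair $(\psi,F)$ determines the outcome. Indeed, $\psi_j$ determines
$b'_{1j},\dots,b'_{Mj}$, and together with $F$ these give
$b_{1j},\dots,b_{Mj}$. Subtracting $\sum_i2^jb_{ij}\xi_{ij}$ from $\psi_j$,
we obtain $\psi_{j-1}$ if $j>0$, and $\zeta$ if $j=0$. We do this for
$j=J-1,\dots,0$ in turn.

The binary entropy of $1/10$ is less than $1/2$, so there are at most
$2^{JM/2}$ sets $F$ with $|F|\le JM/10$. By \eqref{e:parseval}, the
conditional probability of \eqref{e:good} is at most
 $$ \frac{4p}{|A|}\cdot2^{JM/2}\cdot2^{-JM}\frac Np. $$
As it is at least $1/2$, we have $JM\le2\log(8N/|A|)$. Now \eqref{e:scales}
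yields
 $$ \theta^2\log(1/\theta)\le4J\sigma^2\le12000\,\kappa^2JM
                                      \le24000\,\kappa^2\log(8N/|A|), $$
contrary to \eqref{e:keyhyp}.
\end{proof}

For Theorem~\ref{t:main} we only need $\Gamma(\theta)$ to contain a nonzero
element. For Theorem~\ref{t:dim} we also use its size, to find an element of
much smaller norm.

\begin{proposition}\label{p:dim}
Let $d\ge1$ be an integer, and let $E,Y\seq\C_p$ satisfy $A\seq E=-E$ and
$|A|\le|Y|\le0.52\,p$. If $|Y+E|\le(1+\eta)|Y|$ with
 $$ 0<\eta\le10^{-6}d^{-3/2}(|A|/|Y|)^{1/(d+1)}, $$
then $\ell(A)\le3\cdot10^4\sqrt d\,\eta\,p\,(|Y|/p)^{1/d}$.
\end{proposition}

\begin{proof}
Put $\theta:=1400\sqrt d\,\eta$. The assumptions give $\theta<1/12$ and
\begin{equation}\label{e:ratio}
  |Y|/|A|\le(300\,d\theta)^{-(d+1)}.
\end{equation}
We apply Proposition~\ref{p:key} to the function of Lemma~\ref{l:tent}, with
$\kappa=6\eta$ and $N=1.7|Y|$. Clearly $\theta\ge40\kappa$. By
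\eqref{e:ratio} we have $\log(8N/|A|)\le2d\log(1/\theta)$, so
\eqref{e:keyhyp} follows from $1400^2>24000\cdot36\cdot2$. Hence
\begin{equation}\label{e:many}
  |\Gamma(\theta)|\ge\frac{0.9\,p}{1.7|Y|}
                           >\max\Big\{1,\frac p{2|Y|}\Big\}.
\end{equation}

Define $v\colon\C_p\to\R^A$ by $v(\xi):=(\langle\xi a\rangle)_{a\in A}$. This
map is injective, and $\|v(\xi)\|_\infty=\|\xi\|_A$. Let $V$ be the linear
span of $v(\Gamma(\theta))$. We claim that $s:=\dim V\le d$.

Suppose that $s\ge d+1$. Choose $\xi_1,\dots,\xi_s\in\Gamma(\theta)$ so that
$v(\xi_1),\dots,v(\xi_s)$ span a parallelepiped of the largest possible
volume in $V$. By Cramer's rule, in this basis every vector of
$v(\Gamma(\theta))$ has all its coordinates in $[-1,1]$. Therefore the
vectors
 $$ v(\xi)+3\sum_{i=1}^{d+1}k_iv(\xi_i),\qquad
    \xi\in\Gamma(\theta),\quad k_i\in\Z,\quad0\le k_i\le\frac1{72\,d\theta}, $$
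are pairwise distinct. Each has supremum norm at most $\theta+1/12<1/6$. It
is thus the image under $v$ of $\xi+3\sum k_i\xi_i$, and this element lies in
$\Gamma(1/6)\seq\Lambda$. From \eqref{e:many} and \eqref{e:parseval} we get
 $$ \frac p{2|Y|}\,(72\,d\theta)^{-(d+1)}\le\frac{4p}{|A|}. $$
This contradicts \eqref{e:ratio}, since $(300/72)^2>8$, and the claim
follows.

Let $\mu:=\min_{\xi\ne0}\|\xi\|_A$. By \eqref{e:many}, we have
$\mu\le\theta$. In the supremum norm, the points of $v(\Gamma(\theta))$ lie
in the ball of radius $\theta$ in $V$, and by \eqref{e:lift} their mutual
distances are at least $\mu$. Comparing volumes, we obtain
$|\Gamma(\theta)|\le(1+2\theta/\mu)^s\le(3\theta/\mu)^d$. Together with
\eqref{e:many}, this gives $\mu\le6\theta(|Y|/p)^{1/d}$, and \eqref{e:length}
completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:dim}}\label{s:proofs}

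Both statements are invariant under translations of $A$, so we assume that
$0\in A$. Then $B$ is contained in both $B+A$ and $B-A$. All implied
constants in this section are absolute.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\theta:=\delta/4\le1/4$. By \eqref{e:length}, we have
$\Gamma(\theta)=\{0\}$.

Let $r$ be the left-hand side of \eqref{e:two}, and let $\eps:=r/|B|$. We
must show that
\begin{equation}\label{e:goal}
  \delta^2\log(2/\delta)=O(\eps^2\log L).
\end{equation}
The left-hand side is at most $1$, and $\log L\ge1$, so we may assume that
$\eps\le1/4$. Then $B+A\ne\C_p$, and the Cauchy--Davenport theorem gives
$r\ge|A|-1\ge|A|/2$. In particular, $\eps>0$ and $L\ge1/(2\eps)$.

The set $E:=A\cup(-A)$ satisfies $|B+E|\le(1+2\eps)|B|$. Lemma~\ref{l:tent}
supplies a function as in Proposition~\ref{p:key}, with $\kappa=12\eps$ and
$N=1.7|B|$. Since $0.9p/N>1=|\Gamma(\theta)|$, either \eqref{e:keyhyp} fails
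or $\theta<40\kappa$.

If \eqref{e:keyhyp} fails, then \eqref{e:goal} follows from
$\log(8N/|A|)\le\log(14L)\le5\log L$. If $\theta<40\kappa$, then
$t:=\delta/\eps<1920$, and
 $$ \delta^2\log(2/\delta)
     =\eps^2t^2\Big(\log\frac1{2\eps}+\log\frac4t\Big)=O(\eps^2\log L). $$
This proves \eqref{e:two}.

For \eqref{e:one}, write $|B+A|=(1+\eps)|B|$ instead. Again $\eps>0$ by the
Cauchy--Davenport theorem. For $a\in A$ we have
 $$ \|1_B(\cdot+a)-1_B\|_2^2=2|(B+a)\setminus B|\le2\eps|B|. $$
We use Proposition~\ref{p:key} with $u=1_B$, $\kappa=\sqrt{2\eps}$, and
$N=|B|$. As before, either \eqref{e:keyhyp} fails or $\theta<40\kappa$. In
both cases $\delta^2=O(\eps\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Let $\eps:=r/|B|$, and note that
$\eps p\,(|B|/p)^{1/d}=(p/|B|)^{1-1/d}r$. The last assertion of the theorem
follows from Proposition~\ref{p:dim} with $E=A\cup(-A)$, $Y=B$, and
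$\eta=2\eps$.

For the first assertion we take $E:=A-A$ and look for $Y$ among the sumsets
$jE$. The assumption reads
\begin{equation}\label{e:epsbound}
  \eps\le10^{-9}d^{-5/2}(|A|/|B|)^{1/(d+1)}.
\end{equation}
Let $H:=\lfloor1/(60\eps)\rfloor\ge1/(120\eps)$. By Theorem~\ref{t:PR},
 $$ |HE|\le(1+\eps)^{2H}|B|\le1.04|B|\le0.52\,p. $$
Choose an integer $h\in[1,H]$ minimizing $|hE|/h^{d+1}$. Then
\begin{equation}\label{e:hE}
  |hE|\le1.04\,(h/H)^{d+1}|B|.
\end{equation}
Combining this with \eqref{e:epsbound}, we get
\begin{equation}\label{e:hlarge}
  1\le(|hE|/|A|)^{1/(d+1)}\le125\cdot10^{-9}d^{-5/2}h.
\end{equation}
In particular, $h\ge6d$.

Let $h':=\lceil h/2\rceil$. By minimality, $|hE|\le2^{d+1}|h'E|$. Since
$h-h'\ge h/3$, there is an integer $j$ with $h'\le j<h$ and
 $$ |(j+1)E|\le2^{3(d+1)/h}|jE|\le(1+6d/h)|jE|. $$
Put $Y:=jE$ and $\eta:=6d/h$. We have $A\seq Y\seq hE\seq HE$, and by
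\eqref{e:hlarge},
 $$ \eta\le750\cdot10^{-9}d^{-3/2}(|A|/|Y|)^{1/(d+1)}. $$
Hence Proposition~\ref{p:dim} applies. Using \eqref{e:hE} and
$(h/H)^{(d+1)/d}\le h/H$, we conclude that
 $$ \ell(A)\le3\cdot10^4\sqrt d\cdot\frac{6d}h\cdot p\cdot
       1.04\,\frac hH\Big(\frac{|B|}p\Big)^{1/d}
     \le10^8d^{3/2}\eps p\,\Big(\frac{|B|}p\Big)^{1/d}. \qedhere $$
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

Let $a_j:=\lfloor p/q^j\rfloor$ for $0\le j\le d$. Then $a_0=p$, and
$qa_j\le a_{j-1}<q(a_j+1)$ for $1\le j\le d$. Identifying integers with their
residues, put
 $$ A_0:=\{0,1,\dots,a_d\}\cup\{a_j\colon1\le j<d\},\qquad
    A:=A_0\cup(-A_0). $$
The bounds for $|A|$ are immediate, and $\ell(A)\le2a_1+1\le3p/q$.

Suppose that $\ell(A_0)\le p/(4q)$. Since $0\in A_0$, there is then an
element $\xi\ne0$ with $\|\xi a\|<1/(4q)$ for all $a\in A_0$. Consider the
sequence of integers
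 $$ 1,2,\dots,a_d,a_{d-1},\dots,a_1,a_0. $$
Each term represents an element of $A_0$ and is at most $2q$ times the
preceding term. If a term $a$ satisfies $a\|\xi\|<1/(4q)$, then the next term
$a'$ satisfies $a'\|\xi\|<1/2$, whence $a'\|\xi\|=\|\xi a'\|<1/(4q)$. By
induction $p\|\xi\|<1$, which is impossible. Thus
$\ell(A)\ge\ell(A_0)>p/(4q)$.

Next let $q=2$, and let $\phi\colon A\to\Z$ be a Freiman homomorphism,
normalized so that $\phi(0)=0$. Then $\phi(k)=k\phi(1)$ for
$-1\le k\le a_d$. For $1\le j\le d$ we have $a_{j-1}+(-s)=a_j+a_j$ with some
$s\in\{0,1\}$. Descending induction gives $\phi(a_j)=a_j\phi(1)$ for all $j$.
For $j=0$ this reads $0=p\phi(1)$. Hence $\phi$ is not injective, and $A$ is
not rectifiable.

To construct $B$, for any $q\ge2$, consider the function
 $$ f(x):=\sum_{i=0}^{d-1}\cos(2\pi q^ix/p),\qquad x\in\C_p. $$
We have $\|q^ia_j\|\le q^{i-j}$ for $i<j$, and $\|q^ia_j\|\le q^i/p$ for
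$i\ge j$. Also, $\|q^ia\|\le q^{i-d}$ for $0\le a\le a_d$. Since $p>4q^d$, it
follows that $\sum_{i<d}\|q^ia\|\le1.25/(q-1)\le2.5/q$ for every $a\in A$.
Therefore
\begin{equation}\label{e:lip}
  |f(x+a)-f(x)|\le16/q\qquad(x\in\C_p,\ a\in A).
\end{equation}

Averaging over $\C_p$, we have $\E f=0$ and $\E f^2=d/2$. For an integer $s$,
let $R(s)$ be the number of ordered pairs from $\{\pm q^i\colon0\le i<d\}$
with sum $s$. Then $R(0)=2d$. If $s\ne0$, a term of largest absolute value in
such a pair has the sign of $s$, and its absolute value lies between $|s|/2$
and $2|s|$. So $R(s)\le6$. As $4q^{d-1}<p$, we obtain
 $$ \E f^4=\frac1{16}\sum_sR(s)^2\le\frac{4d^2+6\cdot4d^2}{16}<2d^2. $$
H\"older's inequality now gives
$\E|f|\ge(\E f^2)^{3/2}(\E f^4)^{-1/2}\ge\sqrt d/4$. Thus the positive and
the negative part of $f$ each have mean at least $\sqrt d/8$. By the
Cauchy--Schwarz inequality, each of the sets $\{f>\sqrt d/16\}$ and
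$\{f<-\sqrt d/16\}$ has density at least $(\sqrt d/16)^2/\E f^2=1/128$.

Averaging over $t\in[-\sqrt d/16,\sqrt d/16]$, we find a value $t$ in this
interval for which the set $S:=\{x\colon|f(x)-t|\le16/q\}$ has at most
$256\,p/(q\sqrt d)$ elements. Let $B$ be the smaller of the sets $\{f\le t\}$
and $\{f>t\}$. Then $p/128\le|B|\le p/2$, and $B+A\seq B\cup S$ by
\eqref{e:lip}. This proves Theorem~\ref{t:sharp}. \qed

\medskip
The set $A_0$ also shows that Theorem~\ref{t:dim} is sharp for fixed $d$. For
an integer $h$ with $1\le h\le q/4$, let
 $$ B_0:=\Big\{y+\sum_{j=1}^{d-1}x_ja_j\colon
                                  0\le y<ha_d,\ 0\le x_j<h\Big\}, $$
where $y$ and the $x_j$ are integers. These sums are distinct modulo $p$, so
$|B_0|=h^da_d\le p/4$. Moreover, $|B_0+A_0|\le|B_0|+r$ with
$r:=((h+1)^d-h^d)a_d$. With implied constants depending on $d$ only,
 $$ \frac r{|B_0|}\asymp\frac1h\asymp\Big(\frac{|A_0|}{|B_0|}\Big)^{1/d}
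    \quad\text{and}\quad
    \ell(A_0)\asymp\frac pq\asymp\Big(\frac p{|B_0|}\Big)^{1-1/d}r. $$
For large $h$ the assumptions of Theorem~\ref{t:dim} hold, and its bound is
attained up to a factor depending on $d$.

The same construction with $d+1$ in place of $d$ has
$r\asymp|A_0|^{1/(d+1)}|B_0|^{d/(d+1)}$. There $\ell(A_0)$ exceeds
$(p/|B_0|)^{1-1/d}r$ by a factor of order $(q/h)^{1/d}$, which can be
arbitrarily large. Hence the threshold also has the right order.

\end{document}
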